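\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\defn}{\coloneqq}
\newcommand{\ch}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dev}{dev}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
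\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{The Klein--Gordon Evolution\\ under a Zygmund Condition in Time Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dereziński and Siemssen constructed the Klein--Gordon evolution and its propagators for Hamiltonians that are absolutely continuous in time. We show that a Zygmund-type bound on second differences in time is enough. The metric may be nowhere differentiable in time and merely measurable in space. The evolution is bounded on the dynamical space, and under a global version of the bound the in and out frequency projections exist as norm limits. On all other spaces of the scale derivatives can be lost, which settles a question of Colombini, Del Santo, Fanelli and Métivier. The proof uses a Wick rotation along curved contours.
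\end{abstract}

\section{Introduction}

The subject of this paper is the Klein--Gordon operator
\begin{equation}\label{eq:KG}
K=\abs{g}^{-\frac12}(D_\mu-A_\mu)\abs{g}^{\frac12}g^{\mu\nu}(D_\nu-A_\nu)+Y,\qquad D_\mu=-\im\partial_\mu,
\end{equation}
on a spacetime $\RR\times\Sigma$ with a rough metric $g$ and rough potentials $A$ and $Y$. For the Cauchy data $u$, the Klein--Gordon equation reads
\begin{equation}\label{eq:first-order}
\partial_tu+\im B(t)u=0,\qquad B(t)=QH(t),
\end{equation}
where $Q$ is the charge and $H(t)$ is the Hamiltonian. The data belong to a scale of spaces $\cH_\lambda$, modelled on $H^{(\lambda+1)/2}\oplus H^{(\lambda-1)/2}$. The \emph{energy space} $\cH_1$ is the form domain of $H(t)$. The \emph{dynamical space} $\cH_0$ is the one on which the charge is bounded and invertible, and it is the phase space used in quantization.

The main theorem of Dereziński and Siemssen \cite[Thm.~5.3]{DS} provides an evolution $U(t,s)$ for \eqref{eq:first-order}, from which they derive the propagators of quantum field theory. They assume that $H(t)$ is positive and that, in the norm of forms on $\cH_1$,
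\begin{equation}\label{eq:AC}
\norm{H(t)-H(s)}\le\int_s^tC(r)\,\dif r,\qquad s\le t,\quad C\in L^1_{\mathrm{loc}}.
\end{equation}
We keep the positivity, but replace \eqref{eq:AC} by continuity and the condition
\begin{equation}\label{eq:Z-intro}
\norm{H(t+\tau)+H(t-\tau)-2H(t)}\le\mu([t-\tau,t+\tau]),
\end{equation}
where $\mu$ is a locally finite measure without atoms. This is implied by \eqref{eq:AC}. If $\mu$ is a multiple of the Lebesgue measure, it is the classical Zygmund condition, which admits nowhere differentiable functions.

Our main result, Thm.~\ref{thm:evolution}, says that under \eqref{eq:Z-intro} there is a unique evolution on $\cH_0$, that it preserves the charge, and that
\begin{equation}\label{eq:bound-intro}
\norm{U(t,s)}_{\cH_0\to\cH_0}\le\exp\bigl(c_\kappa(1+\mu([s,t]))\bigr).
\end{equation}
Here $\kappa$ is an upper bound for the Hamiltonian and its inverse. For $0<\lambda\le1$ the evolution maps $\cH_\lambda$ to $\cH_{\lambda'}$ with $\lambda'=\lambda\exp(-13\kappa\mu([s,t]))$. The classical and the instantaneous non-classical propagators of \cite{DS} exist on the dynamical space. If the assumptions hold uniformly in time and $\mu(\RR)<\infty$, then so do the asymptotic ones, and the limits that define them converge in norm (Thm.~\ref{thm:asymptotic}).

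The construction has four steps.
\begin{enumerate}[label=\arabic*.]
\item We cut off high frequencies, so that \eqref{eq:first-order} becomes an ordinary differential equation, and look for estimates that do not depend on the cutoff.
\item We extend $H$ to complex times. The extension is not holomorphic, but its $\bar\partial$-derivative is bounded by local averages of $\mu$.
\item Through each real time we draw a contour transversal to the real axis. Along it the equation is elliptic, and its decaying solutions define a scalar product on $\cH_0$. This scalar product is conserved up to an integral of the $\bar\partial$-derivative. The contours are chosen so that the strip between any two of them carries the same averaged mass of $\mu$ at every height. This gives \eqref{eq:bound-intro}.
\item We remove the cutoff. Since $B(t)u$ has no meaning at a fixed time for a general $u\in\cH_0$, we define it as a distribution in time by a Young integral, and we prove uniqueness for the resulting notion of solution.
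\end{enumerate}

We now describe what was known. If no regularity in space is assumed, the general well-posedness results that we are aware of need at least bounded variation in time \cite{HS,Kato,DT,DS}; see \cite{AG} for a recent instance. Work on Green operators for non-smooth spacetimes typically assumes more, for example a $C^{1,1}$ metric \cite{HSSV}. Below bounded variation one generally loses derivatives \cite{CDGS,CL,CC}. Tarama \cite{Tarama} discovered that there is no loss for coefficients that depend only on time and satisfy an integral Zygmund condition. The theory for such coefficients, where the problem decouples into scalar equations, has recently been unified and extended by Ghisi and Gobbino \cite{GG}.

The closest results to ours concern $\partial_t^2-\partial_ia^{ij}(t,x)\partial_j$ on $\RR^d$ and rely on paradifferential calculus. Colombini, Del Santo, Fanelli and Métivier \cite{CDFM} proved well-posedness in $H^{1/2}\oplus H^{-1/2}$ when the $a^{ij}$ are Zygmund jointly in $t$ and $x$. The special role of this space is their discovery. Colombini, Del Santo and Fanelli \cite{CDF} treated $H^\sigma\oplus H^{\sigma-1}$, $0<\sigma\le1$, when the $a^{ij}$ are Zygmund in $t$ and Lipschitz in $x$. We remove all regularity in $x$ from the hypothesis of \cite{CDFM} on the $a^{ij}$, and we weaken the one in $t$ (Cor.~\ref{cor:wave}).

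For $\lambda\ne0$ we obtain less than \cite{DS} obtain under \eqref{eq:AC}, and this is unavoidable. It was asked in \cite{CDFM}, and again in \cite{CDF}, whether jointly Zygmund coefficients give well-posedness for $\sigma\neq\frac12$. Thm.~\ref{thm:loss} shows that they do not, and that the exponential decay of $\lambda'$ really occurs. Thm.~\ref{thm:blowup} shows that \eqref{eq:Z-intro} cannot be replaced by Tarama's integral condition.

Several ingredients come from elsewhere. Gérard and Wrochna \cite{GW} used Wick rotation and Calderón projectors to construct states on analytic spacetimes. Treating rough elliptic equations as perturbed first-order evolution equations follows Auscher and Axelsson \cite{AA}. Our extension to complex times is of the type used by Beurling and Ahlfors \cite{BA} and Dyn'kin \cite{Dynkin}. Balancing the error of an approximation of the coefficients against its variation goes back to \cite{CDGS}. The examples were suggested by facts about transport equations: Zygmund vector fields have quasisymmetric flows \cite{Reimann}, such maps preserve $H^{1/2}$ \cite{NS}, and log-Lipschitz flows degrade regularity exponentially \cite{BC}. To our knowledge, the energy estimate of step~3 and the choice of contours are new.

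\subsection{Notation and conventions}

Scalar products are antilinear in the first argument. The letter $c$ denotes absolute constants, which may change from line to line. For a function $f$ with values in a Banach space we set
\[
\Delta^2_\tau f(t)\defn f(t+\tau)+f(t-\tau)-2f(t),\qquad
\Var_p(f;I)\defn\sup\Bigl(\sum_j\norm{f(t_{j+1})-f(t_j)}^p\Bigr)^{\frac1p},
\]
with the supremum over finite increasing sequences in $I$. The \emph{chord} of $f$ over a compact interval $I$ is the affine function that agrees with $f$ at the endpoints. We write $\dev(f;I)$ for the uniform distance on $I$ between $f$ and its chord. It is a seminorm in $f$ and is at most twice the distance from $f$ to any affine function. The Heaviside function is $\theta$, and a subscript `c' indicates compact support.

\section{Assumptions and setting}

\subsection{Klein--Gordon operator}\label{sub:KG}

Write the inverse metric as $-\alpha^{-2}(\partial_t-\beta)\otimes(\partial_t-\beta)+g_\Sigma^{-1}$, with lapse $\alpha$, shift $\beta$ and Riemannian metrics $g_\Sigma(t)$. Fix a smooth Riemannian metric $g_0$ on $\Sigma$ and put $\varrho\defn\abs{g}^{\frac12}\abs{g_0}^{-\frac12}$. Then $\varrho K$ equals
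\begin{equation}\label{eq:abstract-KG}
\tilde K=-(D_t+W^*)R^{-1}(D_t+W)+L,
\end{equation}
where adjoints refer to $L^2(\Sigma,g_0)$ and
\begin{equation}\label{eq:RWL}
R=\alpha^2\varrho^{-1},\quad W=-A_0-\beta^j(D_j-A_j),\quad L=(D_i-A_i)^*\varrho g_\Sigma^{ij}(D_j-A_j)+\varrho Y.
\end{equation}

We treat \eqref{eq:abstract-KG} abstractly, as in \cite{DS2}. Let $L_0$ be a self-adjoint operator with a positive lower bound on a Hilbert space $\cK^0$, and let $\cK^\delta\defn L_0^{-\delta/2}\cK^0$. We suppose that
\[
L(t):\cK^1\to\cK^{-1},\qquad W(t):\cK^1\to\cK^0,\qquad R(t):\cK^0\to\cK^0
\]
are bounded, and that $L(t)$ and $R(t)$ are Hermitian. The half-density operator of \cite{DS} is also of the form \eqref{eq:abstract-KG}, with $R=1$ and other expressions for $L$ and $W$.

\subsection{First-order formalism}

Let $\cH_\lambda\defn\cK^{(\lambda+1)/2}\oplus\cK^{(\lambda-1)/2}$. Its scalar product is $(\cdot|\cdot)_\lambda$. We write $\norm{\cdot}_\lambda$ both for its norm and for the norm of operators on it. Set
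\[
Q\defn\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
H(t)\defn\begin{pmatrix}L(t)&W(t)^*\\W(t)&R(t)\end{pmatrix},\quad
B(t)\defn QH(t),\quad
B_0\defn\begin{pmatrix}0&1\\L_0&0\end{pmatrix}.
\]
With $u=(\varphi,-R^{-1}(D_t+W)\varphi)$ and $\iota_2f\defn(0,f)$, the equation $\tilde K\varphi=f$ becomes
\begin{equation}\label{eq:system}
(\partial_t+\im B)u=\im\iota_2f.
\end{equation}

The \emph{charge form} is $\ch uv\defn(u_1|v_2)+(u_2|v_1)$. The operator $B_0$ is self-adjoint on $\cH_0$, has a bounded inverse, and satisfies
\begin{equation}\label{eq:reference}
(u|v)_\lambda=(u\,|\,\abs{B_0}^\lambda v)_0,\qquad \ch uv=(u\,|\,\sgn(B_0)v)_0.
\end{equation}
We call an operator with these properties a \emph{reference operator}. Nothing else about $B_0$ is used in Sects.~\ref{sec:wick} and~\ref{sec:evolution}. By \eqref{eq:reference}, the charge form puts $\cH_\lambda$ and $\cH_{-\lambda}$ in isometric duality, $B_0:\cH_1\to\cH_{-1}$ is unitary, and
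\begin{equation}\label{eq:QB}
\ch{u}{B_0v}=\ch{B_0u}{v}=(u|v)_1.
\end{equation}
Let $h(t)$ be the bounded self-adjoint operator on $\cH_1$ that represents the form $H(t)$. Then
\[
B(t)=B_0h(t).
\]

\subsection{Assumptions local in time}

\begin{definition}
Let $J$ be a closed interval. A continuous function $f$ from $J$ to a Banach space is \emph{Zygmund with control $\mu$} if $\mu$ is a finite positive Borel measure on $J$ without atoms and
\[
\norm{\Delta^2_\tau f(t)}\le\mu([t-\tau,t+\tau])\qquad\text{whenever }[t-\tau,t+\tau]\subset J.
\]
\end{definition}

The properties of such functions that we need are proved in Appx.~\ref{appx:zygmund}.

\begin{assumption}\label{asm:local}
For every compact interval $J$ there exist $\kappa\ge1$ and $\mu$ such that:
\begin{enumerate}[label=1.\alph*.,ref=1.\alph*]
\item\label{asm:pos} $\kappa^{-1}\le h(t)\le\kappa$ for $t\in J$.
\item\label{asm:zyg} $h$ is Zygmund on $J$ with control $\mu$, for the operator norm of $\cH_1$.
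\end{enumerate}
\end{assumption}

Assumptions 1.a--c of \cite{DS} imply Assumption~\ref{asm:local} with $L_0=L(0)$. Indeed, they make the forms $L(t)$ locally uniformly equivalent, they give \ref{asm:pos} by \cite[Prop.~4.1]{DS}, and they make $h$ locally absolutely continuous. Any continuous function of bounded variation is Zygmund, with its variation measure as a control.

The converse fails. For arbitrary self-adjoint $k_n$ with $\norm{k_n}_1\le\frac14$, the series
\[
h(t)=1+\sum_{n\ge0}2^{-n}\cos(2^nt)\,k_n
\]
satisfies Assumption~\ref{asm:local}, and for $k_n=\frac14$ it is nowhere differentiable. In Appx.~\ref{appx:concrete} we give sufficient conditions in terms of $g$, $A$ and $Y$.

\subsection{Assumptions global in time}

Assumption~\ref{asm:local} is in force unless stated otherwise. The next one is imposed only where we say so.

\begin{assumption}\label{asm:global}
Conditions \ref{asm:pos} and \ref{asm:zyg} hold with $J=\RR$. In particular, $\mu(\RR)<\infty$.
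\end{assumption}

By the argument above, it follows from Assumption~2 of \cite{DS}.

\section{Instantaneous norms and weak solutions}

We can freeze the Hamiltonian and use the resulting generator as the reference operator. The following is a version of \cite[Props.~4.2 and~4.3]{DS}.

\begin{proposition}\label{prop:reference}
Let $h_*$ be self-adjoint on $\cH_1$ with $\kappa^{-1}\le h_*\le\kappa$. Then $B_*\defn B_0h_*$ is a reference operator for the same charge form and for norms that satisfy
\begin{equation}\label{eq:equiv}
\kappa^{-\frac12}\norm u_\lambda\le\norm u_{\lambda,*}\le\kappa^{\frac12}\norm u_\lambda,\qquad\abs\lambda\le1.
\end{equation}
We have $B(t)=B_*(1+k(t))$, where $k(t)\defn h_*^{-1}(h(t)-h_*)$ is self-adjoint for $(\cdot|\cdot)_{1,*}$ and $\norm{k(t)}_{1,*}\le\kappa\norm{h(t)-h_*}_1$. If $\mu$ is a control for $h$, then $\kappa\mu$ is a control for $k$ in the new norm.
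\end{proposition}

\begin{proof}
Put $(u|v)_{1,*}\defn(u|h_*v)_1$. On $\cH_1$ the operator $B_*^{-1}=h_*^{-1}B_0^{-1}$ is bounded and injective, and $(u|B_*^{-1}v)_{1,*}=\ch uv$ is Hermitian. Hence $B_*$ is self-adjoint for $(\cdot|\cdot)_{1,*}$, and the norms $\norm u_{\lambda,*}\defn\norm{\abs{B_*}^{(\lambda-1)/2}u}_{1,*}$ satisfy \eqref{eq:reference}. Since $\norm u^2_{-1,*}=(B_0^{-1}u|h_*^{-1}B_0^{-1}u)_1$, we have \eqref{eq:equiv} for $\lambda=\pm1$, and by interpolation in between. The rest follows from $\norm{h_*^{-1}T}_{1,*}=\norm{h_*^{-1/2}Th_*^{-1/2}}_1\le\kappa\norm T_1$.
\end{proof}

The operator $B(t)$ maps $\cH_1$ to $\cH_{-1}$, whereas our solutions take values in $\cH_0$. Their time averages, however, will have finite energy.

\begin{definition}
For an interval $I$, let $\cX(I)$ be the space of $u\in C(I;\cH_{-1})$ whose primitive $X(t)=\int_{t_0}^tu(r)\,\dif r$ is locally $\frac12$-Hölder with values in $\cH_1$. For $u\in\cX(I)$, let $Bu$ be the distributional derivative of the $\cH_{-1}$-valued function $t\mapsto\int_{t_0}^tB\,\dif X$.
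\end{definition}

The Riemann--Stieltjes integral exists by Lem.~\ref{lem:zyg}\ref{z:var} and Thm.~\ref{thm:young}. Thus, for $u\in\cX(I)$ and $f\in L^1_{\mathrm{loc}}(I;\cH_{-1})$, the equation $(\partial_t+\im B)u=f$ means
\begin{equation}\label{eq:weak}
u(t)-u(s)+\im\int_s^tB\,\dif X=\int_s^tf(r)\,\dif r,\qquad s,t\in I.
\end{equation}
We have $C(I;\cH_1)\subset\cX(I)$, and on this subspace $Bu$ is the pointwise product. Neither $\cX(I)$ nor \eqref{eq:weak} is affected by the change of reference operator in Prop.~\ref{prop:reference}. By a solution of $\tilde K\varphi=f$ we mean the first component of a solution $u\in\cX(I)$ of \eqref{eq:system}.

\section{Wick rotation}\label{sec:wick}

In this section $B_0$ is a \emph{bounded} reference operator. All norms $\norm\cdot_\lambda$ are then equivalent, and the evolution $U(t,s)$ is given by the Dyson series. It preserves the charge by \eqref{eq:QB}. The point is to obtain constants that do not depend on $B_0$. Adjoints refer to $\cH_1$, and $\Pi^{(\pm)}\defn\frac12(1\pm\sgn B_0)$.

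We begin with the equation in imaginary time. Call a piecewise continuous operator-valued function $a$ on $\RR$ \emph{elliptic} if $a(-y)=a(y)^*$ and $\norm{a(y)-1}_1\le\frac12$ for all $y$.

\begin{lemma}\label{lem:elliptic}
Let $a$ be elliptic. For each $u\in\cH_0$ there is a unique $v\in L^2(\RR;\cH_1)$ such that
\begin{equation}\label{eq:elliptic}
\partial_yv-B_0av=\delta(y)u,\qquad\text{and it satisfies}\qquad\int\norm{v(y)}_1^2\,\dif y\le2\norm u_0^2.
\end{equation}
The operator $S_au\defn-v(0+)-v(0-)$ is Hermitian for the charge form. If $a$ is scalar-valued, then $S_a=\sgn B_0$. If $a'$ is also elliptic and $v'$ is the solution for $a'$ and the same $u$, then
\begin{equation}\label{eq:difference}
\ch u{S_au}-\ch u{S_{a'}u}=-2\int\bigl(v'(-y)\,\big|\,(a(y)-a'(y))v(y)\bigr)_1\,\dif y.
\end{equation}
\end{lemma}

\begin{proof}
After a Fourier transformation in $y$, the equation reads
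\[
\hat v=(\im\xi-B_0)^{-1}u+(\im\xi-B_0)^{-1}B_0\,\widehat{(a-1)v}.
\]
We have $\frac1{2\pi}\int\abs\omega(\xi^2+\omega^2)^{-1}\dif\xi=\frac12$ for real $\omega\ne0$. So the first term is the transform of a function of norm $2^{-1/2}\norm u_0$ in $L^2(\RR;\cH_1)$. The second term defines an operator of norm at most $\frac12$ on this space. The Neumann series gives existence, uniqueness and the bound.

On each half-line $v$ and $\partial_yv$ are square integrable. Hence $v$ vanishes at infinity and has limits $v_\pm\defn v(0\pm)$, with $v_+-v_-=u$. For scalar $a$ we have $v(y)=\pm\exp(B_0\int_0^ya)\Pi^{(\mp)}u$ for $\pm y>0$, so that $S_a=\sgn B_0$.

Now let $v'$ be the solution for $a'$ and any $u'$. By \eqref{eq:QB} and $a'(-y)=a'(y)^*$,
\[
\partial_y\ch{v'(-y)}{v(y)}=\bigl(v'(-y)\,\big|\,(a(y)-a'(y))v(y)\bigr)_1,\qquad y\neq0.
\]
The integral of the left-hand side over the two half-lines is
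\[
\ch{v'_+}{v_-}-\ch{v'_-}{v_+}=\tfrac12\bigl(\ch{S_{a'}u'}u-\ch{u'}{S_au}\bigr).
\]
Taking $a'=a$ shows that $S_a$ is Hermitian. Taking $u'=u$ then gives \eqref{eq:difference}.
\end{proof}

We say that $h$ is \emph{$\eta$-small} on a compact interval $I$, where $\eta>0$, if it is Zygmund there with a control $\mu$ such that
\[
\mu(I)\le\eta\qquad\text{and}\qquad\sup_{t\in I}\norm{h(t)-1}_1\le\eta.
\]
The next proposition is the central estimate of the paper.

\begin{proposition}\label{prop:key}
There are absolute constants $\eta_0,c>0$ such that, if $B_0$ is bounded and $h$ is $\eta$-small on $I$ with $\eta\le\eta_0$, then
\[
\norm{U(t,s)}_0\le\e^{c\eta},\qquad s,t\in I.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Reductions.}
Rescaling time multiplies $B_0$ by a positive constant. This changes neither $\norm\cdot_0$ nor the operator norm on $\cH_1$. We may thus take $I=[0,1]$.

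Extend $k\defn h-1$ to $[-1,2]$ by $k(-t)=2k(0)-k(t)$ and $k(1+t)=2k(1)-k(1-t)$ for $t\in I$. Extend $\mu$ by even reflection at $0$ and $1$. We claim that $\dev(k;I')\le2\mu(I')$ for every interval $I'\subset[-1,2]$ of length at most $\frac12$. If $I'$ contains neither $0$ nor $1$, this follows from Lem.~\ref{lem:zyg}\ref{z:chord}. If $0\in I'$, let $r=\max_{t\in I'}\abs t$ and let $\ell$ be the chord of $k$ over $[0,r]$. Then $k-\ell$ is odd on $[-r,r]$, so it is bounded there by $\mu([0,r])\le\mu(I')$. The case $1\in I'$ is the same.

Since $B_0$ is bounded, $U$ depends continuously on $k$ in the uniform norm. We may therefore replace $k$ by $\rho*k$, where $\rho\ge0$ is a mollifier with small support. Put $C\defn\eta+2\rho*\mu$. Now $k$ is smooth near $[-\frac12,\frac32]$, $C$ is smooth on $\RR$, and
\begin{equation}\label{eq:reduced}
\norm{k}_1\le3\eta,\qquad C\ge\eta,\qquad\int_0^1C\le7\eta,\qquad\dev(k;I')\le\int_{I'}C
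\end{equation}
for all $I'\subset[-\frac12,\frac32]$ of length at most $\frac12$.

\emph{Step 2: Extension to complex times.}
Fix a complex function $\phi\in C_{\mathrm c}^\infty(\mathopen]-\frac14,\frac14\mathclose[)$ with
\[
\phi(-r)=\overline{\phi(r)},\qquad\int\phi(r)\,\dif r=1,\qquad\int r\phi(r)\,\dif r=\im,
\]
and a real even $\chi\in C_{\mathrm c}^\infty(\mathopen]-1,1\mathclose[)$ with $\chi(0)=1$. For $t\in[-\frac14,\frac54]$ and $\abs y\le1$ set
\[
F(t,y)\defn1+\chi(y)\int\phi(r)k(t+ry)\,\dif r.
\]
Then $F(t,0)=1+k(t)$, $F(t,\pm1)=1$, $F(t,-y)=F(t,y)^*$ and $\norm{F-1}_1\le c\eta$. For $y\neq0$,
\[
(\partial_t+\im\partial_y)\int\phi(r)k(t+ry)\,\dif r=-\frac1y\int\bigl((1+\im r)\phi(r)\bigr)'\,k(t+ry)\,\dif r.
\]
This vanishes for affine $k$, because the integral on the left is then an affine function of $t+\im y$. So we may subtract from $k$ its chord over $[t-\frac{\abs y}4,t+\frac{\abs y}4]$ and apply \eqref{eq:reduced}. The term containing $\chi'$ is at most $c\eta$. Since $C\ge\eta$, we obtain
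\begin{equation}\label{eq:dbar}
\norm{(\partial_t+\im\partial_y)F(t,y)}_1\le c\int_{-1}^1C\bigl(t+\tfrac{ry}4\bigr)\,\dif r.
\end{equation}

\emph{Step 3: Contours.}
Let $N$ be a primitive of $C$ and
\[
M(t,y)\defn\frac12\int_{-1}^1N\bigl(t+\tfrac{ry}4\bigr)\,\dif r.
\]
This function is smooth and even in $y$. Because $C\geq\eta$, we have $\partial_tM\ge\eta$ and $\abs{\partial_yM}\le\frac14\partial_tM$. The right-hand side of \eqref{eq:dbar} is $2c\,\partial_tM$. Define the smooth function $\gamma$ by
\[
M(\gamma(s,y),y)=N(s).
\]
It is even in $y$, and, with subscripts denoting partial derivatives,
\begin{equation}\label{eq:gamma}
\gamma(s,0)=s,\qquad\abs{\gamma_y}\le\tfrac14,\qquad\gamma_s=\frac{C(s)}{(\partial_tM)(\gamma,y)}.
\end{equation}
The contour through $s$ is $y\mapsto\gamma(s,y)+\im y$. For $s\in I$ and $\abs y\le1$ we have $\gamma\in[-\frac14,\frac54]$, and we put
\[
a(s,y)\defn(1-\im\gamma_y)F(\gamma,y),\qquad b(s,y)\defn-\im\gamma_sF(\gamma,y).
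\]
For $\abs y>1$ we put $a\defn1$. If $\eta_0$ is small, then $a(s,\cdot)$ is elliptic. For $\abs y\le1$, differentiation gives $a_s-b_y=\gamma_s\cdot(\partial_tF+\im\partial_yF)(\gamma,y)$. Hence \eqref{eq:dbar} and \eqref{eq:gamma} yield
\begin{equation}\label{eq:curvature}
\norm{a_s-b_y}_1\le c\,C(s),\qquad\text{uniformly in }\abs y\le1.
\end{equation}

\emph{Step 4: The energy identity.}
Let $u(s)$ solve $\partial_su=-\im B_0hu$, and let $v$ be the solution of \eqref{eq:elliptic} for $a(s,\cdot)$ and $u(s)$. Define
\[
\mathcal E(s)\defn\ch{u(s)}{S_{a(s,\cdot)}u(s)}.
\]
Apply \eqref{eq:difference} with the scalar function $a'$ obtained from $a$ by replacing $F$ with $1$. This gives
\begin{equation}\label{eq:coercive}
\abs[\big]{\mathcal E(s)-\norm{u(s)}_0^2}\le c\eta\norm{u(s)}_0^2.
\end{equation}

The map $s\mapsto a(s,\cdot)$ is $C^1$ in the uniform norm, so \eqref{eq:difference} also gives the derivative of $S_a$. With $v_\pm=v(0\pm)$, the variation of $u$ contributes to $\mathcal E'$ the term
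\[
2\Re\ch{-\im B_0hu}{S_au}=2\Im\bigl(v_+-v_-\,\big|\,h(v_++v_-)\bigr)_1=4\Im(v_+|hv_-)_1.
\]
Therefore
\begin{equation}\label{eq:Eprime}
\mathcal E'(s)=4\Im(v_+|hv_-)_1-2\int_{-1}^1\bigl(v(-y)\,\big|\,a_s(s,y)v(y)\bigr)_1\,\dif y.
\end{equation}

To rewrite the first term, we compute for $0<\abs y<1$
\[
\partial_y\bigl(v(-y)\,\big|\,bv(y)\bigr)_1=\bigl(v(-y)\,\big|\,(b_y+bB_0a-aB_0b)v(y)\bigr)_1=\bigl(v(-y)\,\big|\,b_yv(y)\bigr)_1,
\]
with $a$ and $b$ evaluated at $(s,y)$. The last step holds because $a$ and $b$ are scalar multiples of the same operator. We integrate over $\mathopen]-1,0\mathclose[$ and $\mathopen]0,1\mathclose[$. For $\abs y>1$ the function $v$ is a square integrable solution of $\partial_yv=B_0v$, so $v(\pm1)\in\Ran\Pi^{(\mp)}$. These two vectors are orthogonal and $b(s,\pm1)$ is scalar. Hence the boundary terms at $\pm1$ vanish. Since $b(s,0)=-\im h(s)$, what remains is
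\[
\int_{-1}^1\bigl(v(-y)\,\big|\,b_yv(y)\bigr)_1\,\dif y=-\im(v_+|hv_-)_1+\im(v_-|hv_+)_1=2\Im(v_+|hv_-)_1.
\]
Inserting this in \eqref{eq:Eprime}, we arrive at
\[
\mathcal E'(s)=-2\int_{-1}^1\bigl(v(-y)\,\big|\,(a_s-b_y)v(y)\bigr)_1\,\dif y.
\]
By \eqref{eq:elliptic}, \eqref{eq:curvature} and \eqref{eq:coercive}, $\abs{\mathcal E'}\le c\,C\,\mathcal E$ if $\eta_0$ is small. Grönwall's inequality, \eqref{eq:reduced} and \eqref{eq:coercive} complete the proof.
\end{proof}

\section{Evolution}\label{sec:evolution}

Until Thm.~\ref{thm:evolution}, $h$ is $\eta$-small on a compact interval $I$, with $\eta\le\eta_0$, and $m\defn\mu(I)$. We take $\eta_0\le\frac1{100}$ and will decrease it once more. The reference operator $B_0$ may be unbounded unless we say otherwise.

Let $h^{(n)}$ be the piecewise affine interpolants from Lem.~\ref{lem:zyg}\ref{z:approx}, and $B^{(n)}\defn B_0h^{(n)}$. Then
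\begin{equation}\label{eq:hn}
\tfrac12\le h^{(n)}\le2,\qquad\norm{h-h^{(n)}}_1\le2^{-n},\qquad\Var_1(h^{(n)};I)\le1+2nm.
\end{equation}
For these we have the usual energy estimate.

\begin{lemma}\label{lem:energy}
Let $s,t\in I$, and let $v$ be continuous in $\cH_1$ and $C^1$ in $\cH_{-1}$ between $s$ and $t$. Then
\[
\norm{v(t)}_{-1}\le c\,\e^{2nm}\Bigl(\norm{v(s)}_{-1}+\abs[\Big]{\int_s^t\norm{(\partial_r+\im B^{(n)})v}_{-1}\,\dif r}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $f=(\partial_t+\im B^{(n)})v$, $w=(B^{(n)})^{-1}v$ and $E=\ch vw=(w|h^{(n)}w)_1$. Then $E$ lies between $\frac12\norm v_{-1}^2$ and $2\norm v_{-1}^2$. Since $\ch{B^{(n)}v}w=\ch vv$ is real, outside a finite set
\[
\partial_tE=2\Re\ch fw-\bigl(w\,\big|\,(\partial_th^{(n)})w\bigr)_1.
\]
Thus $\abs{\partial_tE}\le c\norm f_{-1}E^{1/2}+2\norm{\partial_th^{(n)}}_1E$. Apply Grönwall's inequality to $E^{1/2}$ and use \eqref{eq:hn}.
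\end{proof}

\begin{proposition}\label{prop:unique}
If $u\in\cX(I)$ solves $(\partial_t+\im B)u=0$ and $u(s)=0$ for some $s\in I$, then $u=0$.
\end{proposition}

\begin{proof}
We treat $t\ge s$; the other direction is symmetric. Set $t_\epsilon\defn\max(s,t-\epsilon)$ and
\[
u_\epsilon(t)\defn\epsilon^{-1}\bigl(X(t)-X(t_\epsilon)\bigr).
\]
This function is continuous in $\cH_1$ with $\norm{u_\epsilon}_1=O(\epsilon^{-1/2})$, and it vanishes at $s$. As $u(s)=0$, it is $C^1$ in $\cH_{-1}$ with derivative $\epsilon^{-1}(u(t)-u(t_\epsilon))$. By \eqref{eq:weak},
\[
(\partial_t+\im B^{(n)})u_\epsilon(t)=\frac\im\epsilon\int_{t_\epsilon}^t\bigl(B(t)-B(r)\bigr)\,\dif X(r)+\im\bigl(B^{(n)}(t)-B(t)\bigr)u_\epsilon(t).
\]
In $\cH_{-1}$, the second term is $O(2^{-n}\epsilon^{-1/2})$. By Thm.~\ref{thm:young}, the first is $O(\epsilon^{-1/2})\Var_{4/3}(h;[t_\epsilon,t])$. Since $\Var_{4/3}^{4/3}$ is superadditive in the interval,
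\[
\int_{s}^{\max I}\Var_{4/3}(h;[t_\epsilon,t])^{4/3}\,\dif t\le\epsilon\Var_{4/3}(h;I)^{4/3}.
\]
By Hölder's inequality, the first term is therefore $O(\epsilon^{1/4})$ in $L^1$. We choose $\epsilon=2^{-n}$. Lem.~\ref{lem:energy} gives $\norm{u_\epsilon(t)}_{-1}=O(\e^{2nm}2^{-n/4})$, which tends to zero since $m\le\frac1{100}$. On the other hand, $u_\epsilon(t)\to u(t)$ in $\cH_{-1}$ for $t>s$.
\end{proof}

For existence we need two further estimates that are uniform in the cutoff.

\begin{proposition}\label{prop:apriori}
Suppose that $B_0$ is bounded. If $\eta_0$ is small enough, then for $s,t,t'\in I$
\begin{align}
\norm[\Big]{\int_t^{t'}U(r,s)w\,\dif r}_1&\le c\,\abs{t'-t}^{\frac12}\norm w_0,\label{eq:holder}\\
\norm{U(t,s)w}_{1-12m}&\le C\norm w_1,\label{eq:local-loss}
\end{align}
where $C$ depends only on $m$ and the length $\abs I$.
\end{proposition}

\begin{proof}
Let $u=U(\cdot,s)w$, let $X$ be its primitive, and let $\Lambda<\infty$ be the $\frac12$-Hölder constant of $X$ in $\cH_1$. The equation can be written as $u=\im B_0^{-1}\partial_tu-(h-1)u$. Hence
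\begin{equation}\label{eq:X}
X(t')-X(t)=\im B_0^{-1}\bigl(u(t')-u(t)\bigr)-\int_t^{t'}(h-1)\,\dif X.
\end{equation}
Put $\tau=\abs{t'-t}$, and let $P$ be the spectral projection of $\abs{B_0}$ onto $[0,\tau^{-1}]$. Then $\norm{Pz}_1\le\tau^{-1/2}\norm z_0$ and $\norm{(1-P)B_0^{-1}z}_1\le\tau^{1/2}\norm z_0$ for all $z$. By Lem.~\ref{lem:zyg}\ref{z:var} and Thm.~\ref{thm:young}, the integral in \eqref{eq:X} is at most $c\eta\Lambda\tau^{1/2}$ in $\cH_1$. We estimate $P(X(t')-X(t))=\int_t^{t'}Pu$ directly, and the complementary part by \eqref{eq:X}. This gives
\[
\Lambda\le3\sup_I\norm u_0+c\eta\Lambda.
\]
For small $\eta_0$ the last term can be absorbed, and Prop.~\ref{prop:key} yields \eqref{eq:holder}.

Let $U^{(n)}$ be the evolution of $B^{(n)}$. By Lem.~\ref{lem:energy} and conservation of the charge, $\norm{U^{(n)}}_{\pm1}\le c\,\e^{2nm}$. If $m=0$, then $U=U^{(0)}$ and we are done. Otherwise let $d_n\defn(U^{(n+1)}(t,s)-U^{(n)}(t,s))w$. The bound just stated, Duhamel's formula and \eqref{eq:hn} give
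\[
\norm{d_n}_1\le c\,\e^{2nm}\norm w_1,\qquad\norm{d_n}_{-1}\le c\,\abs I\,2^{-n}\e^{4nm}\norm w_1.
\]
Consequently,
\[
\norm{d_n}_{1-12m}\le\norm{d_n}_1^{1-6m}\norm{d_n}_{-1}^{6m}\le c\,\abs I^{6m}\e^{-nm(6\log2-4)}\norm w_1.
\]
This is summable because $6\log2>4$. Since $U^{(n)}\to U$, we obtain \eqref{eq:local-loss}.
\end{proof}

\begin{proposition}\label{prop:local}
For $s\in I$ and $w\in\cH_0$ there is a unique solution $U(\cdot,s)w\in\cX(I)$ of $(\partial_t+\im B)u=0$ with $u(s)=w$. The operators $U(t,s)$ are strongly continuous on $\cH_0$, preserve the charge and satisfy $U(t,r)U(r,s)=U(t,s)$. Moreover,
\begin{equation}\label{eq:local-bound}
\norm{U(t,s)}_0\le\e^{c\eta},
\end{equation}
and \eqref{eq:holder} and \eqref{eq:local-loss} hold.
\end{proposition}

\begin{proof}
Let $P_N$ be the spectral projection of $\abs{B_0}$ onto $[0,N]$. On $\Ran P_N$, $B_0$ is a bounded reference operator and $P_NhP_N$ is $\eta$-small with the same control. Let $U_N$ be the corresponding evolution, $u_N\defn U_N(\cdot,s)P_Nw$, and $X_N(t)\defn\int_s^tu_N$. Then
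\begin{equation}\label{eq:galerkin}
u_N(t')-u_N(t)=-\im P_N\int_t^{t'}B\,\dif X_N.
\end{equation}
By Props.~\ref{prop:key} and~\ref{prop:apriori}, $u_N$ is bounded in $\cH_0$ and $X_N$ is $\frac12$-Hölder in $\cH_1$, uniformly in $N$. By \eqref{eq:galerkin} and Thm.~\ref{thm:young}, $u_N$ is uniformly $\frac12$-Hölder in $\cH_{-1}$.

A diagonal argument gives a subsequence along which $u_N(t)$ converges weakly in $\cH_0$ for every $t$. The limit $u$ obeys the same bounds. Also $X_N(t)$ converges to the primitive $X(t)$ of $u$, weakly in $\cH_{-1}$ and hence weakly in $\cH_1$. So $u\in\cX(I)$. By \eqref{eq:riemann}, Riemann sums approximate the integral in \eqref{eq:galerkin} uniformly in $N$. Each such sum converges weakly, and $P_N\to1$ strongly. Thus $u$ solves the equation.

By Prop.~\ref{prop:unique} the solution is unique. It follows that the whole sequence converges and that the composition law holds. The three estimates pass to the weak limit. So does the identity $\ch{U_N(t,s)P_Nw}{w'}=\ch w{U_N(s,t)P_Nw'}$, which gives conservation of the charge.

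If $w\in\cH_1$, then $u$ is bounded in $\cH_{1/2}$ by \eqref{eq:local-loss} and continuous in $\cH_{-1}$, hence continuous in $\cH_0$. By density this holds for all $w\in\cH_0$. Joint strong continuity follows from $U(t,s)=U(t,r)U(s,r)^{-1}$ and \eqref{eq:local-bound}.
\end{proof}

We can now drop the smallness.

\begin{theorem}\label{thm:evolution}
Suppose that Assumption~\ref{asm:local} holds. For every $s\in\RR$ and $w\in\cH_0$, the equation $(\partial_t+\im B)u=0$ has exactly one solution $u\in\cX(\RR)$ with $u(s)=w$. Write $u(t)=U(t,s)w$, and let $J,\kappa,\mu$ be as in Assumption~\ref{asm:local}.
\begin{enumerate}
\item\label{ev:group} $U(t,s)$ is a strongly continuous family of bounded operators on $\cH_0$ that preserve the charge, and $U(t,r)U(r,s)=U(t,s)$.
\item\label{ev:bound} There is a constant $c_\kappa$, depending only on $\kappa$, such that for $s\le t$ in $J$
\[
\norm{U(t,s)}_0=\norm{U(s,t)}_0\le\exp\bigl(c_\kappa(1+\mu([s,t]))\bigr).
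\]
In particular, $U$ is uniformly bounded under Assumption~\ref{asm:global}.
\item\label{ev:loss} Let $s\le t$ in $J$, $\lambda\in[0,1]$ and $\lambda'\defn\lambda\exp(-13\kappa\mu([s,t]))$. Then $U(t,s)$ and $U(s,t)$ are bounded from $\cH_\lambda$ to $\cH_{\lambda'}$, and extend to bounded operators from $\cH_{-\lambda'}$ to $\cH_{-\lambda}$.
\item\label{ev:holder} The estimate \eqref{eq:holder} holds for $s,t,t'\in J$, with a constant depending on $\kappa$ and $\mu(J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $[s,t]\subset J$ and $\delta\defn\eta_0/(3\kappa)$. As $\mu$ has no atoms, we can divide $[s,t]$ into at most $1+\mu([s,t])/\delta$ intervals of mass at most $\delta$. On each of them $h$ stays within $\delta$ of its chord, and the increment of the chord has norm at most $\kappa$. Divide each interval further into $\lceil\kappa/\delta\rceil$ parts of equal length. On every part $I$ the oscillation of $h$ is at most $3\delta$.

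Take for $h_*$ a value of $h$ on $I$. By Prop.~\ref{prop:reference}, the Hamiltonian is $\eta_0$-small on $I$ for the reference operator $B_*$, with control $\kappa\mu$. So Props.~\ref{prop:unique} and~\ref{prop:local} apply on each part. Solutions can be concatenated, because \eqref{eq:weak} is additive in the interval. This gives existence, uniqueness and \ref{ev:group}.

By \eqref{eq:equiv} and \eqref{eq:local-bound}, each part contributes a factor at most $\kappa\e^{c\eta_0}$ to the norm on $\cH_0$. The operators $U(t,s)$ and $U(s,t)$ are adjoint to each other for the charge form, so their norms agree. This proves \ref{ev:bound}. Summing \eqref{eq:holder} over the parts gives \ref{ev:holder}.

On a part $I$ put $m=\kappa\mu(I)\le\frac1{100}$, so that $1-12m\ge\e^{-13m}$. We interpolate between \eqref{eq:local-loss} and \eqref{eq:local-bound}. The evolution across $I$, in either direction, is then bounded from $\cH_\lambda$ to $\cH_{\lambda\exp(-13m)}$ for all $\lambda\in[0,1]$. Composition and duality give \ref{ev:loss}.
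\end{proof}

\begin{remark}
Under the assumptions of \cite{DS}, the solutions constructed there for data in $\cH_1$ belong to $C(\RR;\cH_1)\subset\cX(\RR)$. By uniqueness and density, the two evolutions coincide on $\cH_0$.
\end{remark}

\begin{remark}\label{rem:interval}
The construction of $U(t,s)$ uses $h$ only between $s$ and $t$. Thus Thm.~\ref{thm:evolution}, and Thm.~\ref{thm:cauchy} below, also hold with $\RR$ replaced by any interval.
\end{remark}

\section{Solutions and classical propagators}

\begin{theorem}\label{thm:cauchy}
Let $s\in\RR$, $w\in\cH_0$ and $f\in L^1_{\mathrm{loc}}(\RR;\cH_0)$. The only $u\in\cX(\RR)$ with $(\partial_t+\im B)u=f$ and $u(s)=w$ is
\[
u(t)=U(t,s)w+\int_s^tU(t,r)f(r)\,\dif r,
\]
and it belongs to $C(\RR;\cH_0)$.
\end{theorem}

\begin{proof}
Uniqueness and continuity follow from Thm.~\ref{thm:evolution}. For the rest we may take $w=0$ and work on an interval $[s,b]$, since $t\le s$ is symmetric. Put
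\[
X_r(t)\defn\theta(t-r)\int_r^tU(t',r)f(r)\,\dif t'.
\]
By Thm.~\ref{thm:evolution}\ref{ev:holder}, $X_r$ is $\frac12$-Hölder in $\cH_1$ with constant $O(\norm{f(r)}_0)$. The map $r\mapsto X_r(t)$ is strongly measurable in $\cH_1$, being the pointwise limit of $P_NX_r(t)$. So the primitive $X=\int_s^bX_r\,\dif r$ of $u$ is $\frac12$-Hölder in $\cH_1$. By \eqref{eq:riemann} we may exchange the integrals, and we find
\[
\im\int_s^tB\,\dif X=\int_s^t\Bigl(\im\int_r^tB\,\dif X_r\Bigr)\dif r=\int_s^t\bigl(f(r)-U(t,r)f(r)\bigr)\,\dif r.
\]
This is \eqref{eq:weak}.
\end{proof}

\begin{corollary}\label{cor:wave}
Let $P=\partial_t^2-\partial_ia^{ij}(t,x)\partial_j$ on $[0,T]\times\RR^d$, where $[a^{ij}]$ is real, symmetric and uniformly positive. Suppose that $t\mapsto a^{ij}(t,\cdot)\in L^\infty(\RR^d)$ is Zygmund with some control. Then there is a constant $C$ such that
\[
\sup_{0\le t\le T}\bigl(\norm{\varphi(t)}_{H^{1/2}}+\norm{\partial_t\varphi(t)}_{H^{-1/2}}\bigr)\le C\Bigl(\norm{\varphi(0)}_{H^{1/2}}+\norm{\partial_t\varphi(0)}_{H^{-1/2}}+\int_0^T\norm{P\varphi}_{H^{-1/2}}\,\dif t\Bigr)
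\]
for all $\varphi\in C([0,T];H^1)\cap C^1([0,T];L^2)$ with $P\varphi\in L^1([0,T];H^{-1/2})$.
\end{corollary}

\begin{proof}
Apply Thm.~\ref{thm:cauchy} to $\tilde K=P+1$, with $L_0=1-\Delta$ and $u=(\varphi,\im\partial_t\varphi)$. The additional source term $\varphi$ is absorbed by Grönwall's inequality.
\end{proof}

In the same way one absorbs any lower-order term that maps the data in $\cH_0$ to $H^{-1/2}$ with a norm integrable in time. This covers the terms allowed in \cite[Thm.~2.2]{CDFM}.

We turn to the propagators. Let $\mathcal D$ be the space of $u\in\cX(\RR)$ with compact support in time and $(\partial_t+\im B)u\in L^1(\RR;\cH_0)$. We call an operator
\[
E:L^1_{\mathrm c}(\RR;\cH_0)\to\cX(\RR)\cap C(\RR;\cH_0)
\]
an \emph{inverse} if $(\partial_t+\im B)E$ is the identity on $L^1_{\mathrm c}(\RR;\cH_0)$ and $E(\partial_t+\im B)$ is the identity on $\mathcal D$. We call it a \emph{bisolution} if both products vanish. For a bounded operator $T$ on $\cH_0$, consider the integral kernels
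\[
E^\vee(t,s)\defn\theta(t-s)U(t,s),\quad E^\wedge(t,s)\defn-\theta(s-t)U(t,s),\quad E_T(t,s)\defn U(t,0)TU(0,s).
\]

\begin{theorem}\label{thm:classical}
The forward and backward propagators $E^\vee$ and $E^\wedge$ are inverses. Every $E_T$ is a bisolution, in particular the Pauli--Jordan propagator $E^{\mathrm{PJ}}\defn E_1=E^\vee-E^\wedge$. Under Assumption~\ref{asm:global}, all of them are bounded from $L^1(\RR;\cH_0)$ to $L^\infty(\RR;\cH_0)$.
\end{theorem}

\begin{proof}
The products $(\partial_t+\im B)E$ are given by Thm.~\ref{thm:cauchy}. Let $u\in\mathcal D$ and $f=(\partial_t+\im B)u$. Applying Thm.~\ref{thm:cauchy} with $s$ before and after the support of $u$, we get $u=E^\vee f=E^\wedge f$. Hence $\int U(0,r)f(r)\,\dif r=0$ and $E_Tf=0$. The last claim follows from Thm.~\ref{thm:evolution}\ref{ev:bound}.
\end{proof}

Let $\pi_1$ be the projection onto the first component. By \eqref{eq:system}, each of these operators yields a propagator for $\tilde K$:
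\[
G\defn\im\pi_1E\iota_2:L^1_{\mathrm c}(\RR;\cK^{-1/2})\to C(\RR;\cK^{1/2}).
\]

\section{Non-classical propagators}

Following \cite{DS2}, we call a bounded operator $S$ on $\cH_0$ an \emph{admissible involution} if $S^2=1$ and $\ch u{Sv}$ is a scalar product equivalent to that of $\cH_0$. Given such an $S$, put $\Pi^{(\pm)}\defn\frac12(1\pm S)$ and
\[
E^{(\pm)}\defn\pm E_{\Pi^{(\pm)}},\qquad E^{\mathrm F}\defn E^\wedge+E^{(+)},\qquad E^{\overline{\mathrm F}}\defn E^\vee-E^{(+)}.
\]
By Thm.~\ref{thm:classical}, $E^{(\pm)}$ are bisolutions, and the Feynman and anti-Feynman propagators $E^{\mathrm F}$ and $E^{\overline{\mathrm F}}$ are inverses. The two-point functions $G^{(\pm)}\defn\pi_1E^{(\pm)}\iota_2$ are positive. Indeed, with $w=\int U(0,r)\iota_2f(r)\,\dif r$,
\[
\int\bigl(f(t)\,\big|\,(G^{(\pm)}f)(t)\bigr)\,\dif t=\pm\ch w{\Pi^{(\pm)}w}=\ch{\Pi^{(\pm)}w}{S\Pi^{(\pm)}w}\ge0.
\]

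By Prop.~\ref{prop:reference} and Thm.~\ref{thm:evolution}, $S=U(0,\tau)\sgn(B(\tau))U(\tau,0)$ is admissible. This choice gives the \emph{instantaneous} propagators at time $\tau$.

Now suppose that Assumption~\ref{asm:global} holds. By Lem.~\ref{lem:zyg}\ref{z:limit}, $h(t)$ has norm limits $h_\pm$ as $t\to\pm\infty$. Set $B_\pm\defn B_0h_\pm$.

\begin{theorem}\label{thm:asymptotic}
Under Assumption~\ref{asm:global}, the limits
\[
S_\pm(t)\defn\lim_{\tau\to\pm\infty}U(t,\tau)\sgn(B_\pm)U(\tau,t)
\]
exist in the operator norm of $\cH_0$, uniformly in $t$. The error is $O(\mu([\tau,\infty\mathclose[))$, respectively $O(\mu(\mathopen]-\infty,\tau]))$. The limits are admissible involutions, and $U(s,t)S_\pm(t)U(t,s)=S_\pm(s)$.
\end{theorem}

\begin{proof}
We treat $+\infty$ and use $B_+$ as the reference operator. Put $S=\sgn B_+$. Let $\tau$ be so large that $\kappa\mu([\tau,\infty\mathclose[)<\eta_0$, and take any $\eta$ strictly between these two numbers. By Lem.~\ref{lem:zyg}\ref{z:limit} and Prop.~\ref{prop:reference}, the Hamiltonian is $\eta$-small on $[\tau,\tau']$ for every $\tau'>\tau$.

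The bound \eqref{eq:local-bound} does not depend on the length of the interval. So $V\defn U(\tau',\tau)$ satisfies $\norm{V^{\pm1}}_{0,+}\le\e^{c\eta}$. Conservation of the charge reads $V^*SV=S$, with the adjoint taken for $(\cdot|\cdot)_{0,+}$. Thus $V^{-1}SV=SV^*V$ and
\[
\norm{V^{-1}SV-S}_{0,+}=\norm{V^*V-1}_{0,+}\le\e^{2c\eta}-1.
\]
The expressions under the limit for $\tau'$ and $\tau$ differ by $U(t,\tau)(V^{-1}SV-S)U(\tau,t)$. As $U$ is uniformly bounded, we obtain the convergence and its rate.

The limit is an involution and has the stated intertwining property. Finally, $\ch u{S_+(t)u}=\lim_\tau\norm{U(\tau,t)u}_{0,+}^2$, which is comparable to $\norm u_0^2$.
\end{proof}

The choices $S=S_\pm(0)$ give the \emph{out} and \emph{in} propagators.

\begin{remark}
In \cite[Thm.~9.1]{DS} these limits are stated as strong limits under Assumption~2 of that paper. In that case $U$ is also uniformly bounded on $\cH_{\pm1}$ \cite[Cor.~5.4]{DS}. By interpolation, Thm.~\ref{thm:asymptotic} then gives norm convergence on every $\cH_\lambda$ with $\abs\lambda<1$. Note that we do not need $\norm{h(t)-h_\pm}_1$ to be integrable, as an argument by Cook's method would.
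\end{remark}

\section{Optimality}

In this section $\Sigma=\RR$ and $L_0=1-\partial_x^2$, so that $\cH_\lambda=H^{(\lambda+1)/2}\oplus H^{(\lambda-1)/2}$. We put $z=x-t$ and consider a speed $\nu(t,x)=1+f(t,z)$ with $\abs f\le\frac12$. Both results hold for each of the operators
\[
K_1\defn\partial_t\nu^{-1}\partial_t-\partial_x\nu\partial_x+1,\qquad K_2\defn\partial_t^2-\partial_x\nu^2\partial_x+1.
\]
The first is \eqref{eq:KG} for $g=-\nu\,\dif t^2+\nu^{-1}\dif x^2$, $A=0$ and $Y=1$. The second is of the form studied in \cite{CDFM}.

Let $\varphi$ be smooth, compactly supported in space, and constant along the flow of $\dot z=f(t,z)$. Equivalently, $\partial_t\varphi=-\nu\partial_x\varphi$. If $f$ is smooth near the support of $\varphi$, then
\[
K_1\varphi=\varphi,\qquad K_2\varphi=\varphi-(f_t+ff_z)\partial_x\varphi.
\]
The Cauchy data are $w\defn(\varphi,-\im\partial_x\varphi)$ for $K_1$ and $w-(0,\im f\partial_x\varphi)$ for $K_2$. Note that $\norm w_\lambda$ lies between $\norm\varphi_{H^{(\lambda+1)/2}}$ and $\sqrt2$ times this norm.

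Consider a family of such pairs $(f,\varphi)$ on a compact time interval. Suppose that the evolutions are uniformly bounded on $\cH_0$ and that
\begin{equation}\label{eq:error}
\sup_t\bigl(\norm\varphi_{L^2}+\norm{f\partial_x\varphi}_{L^2}+\norm{(f_t+ff_z)\partial_x\varphi}_{L^2}\bigr)\to0.
\end{equation}
Then Thm.~\ref{thm:cauchy} gives, for either operator,
\begin{equation}\label{eq:quasi}
\norm{U(t,s)w(s)-w(t)}_0\to0.
\end{equation}

\begin{theorem}\label{thm:loss}
There is a speed $\nu$ in the classical Zygmund class of $\RR^2$ with the following property. If $T>0$, $\lambda,\lambda'\ge0$, and $U(T,0)$ or $U(0,T)$ is bounded from $\cH_\lambda$ to $\cH_{\lambda'}$, then $\lambda'\le\lambda\e^{-T}$. Consequently, $U(T,0)$ is unbounded in the norm of $\cH_\lambda$ for every real $\lambda\ne0$.
\end{theorem}

\begin{proof}
Take $\chi\in C_{\mathrm c}^\infty(\mathopen]-\frac12,\frac12\mathclose[)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
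\[
f_0(z)\defn\chi(z)\,z\log\abs z,\qquad f(z)\defn f_0(z)-f_0(z-1).
\]
Then $\abs f\le\e^{-1}$, and $\nu$ and $\nu^2$ are in the Zygmund class of $\RR^2$. So Assumption~\ref{asm:local} holds.

For small $z>0$ the flow is $z\mapsto z^{\exp t}$. Fix $0\ne\zeta\in C_{\mathrm c}^\infty(\mathopen]1,2\mathclose[)$. For small $\delta>0$ and $0\le t\le T$ let
\[
\varphi\defn\zeta_t(z/\delta_t),\qquad\delta_t\defn\delta^{\exp t},\qquad\zeta_t(z)\defn\zeta\bigl(z^{\exp(-t)}\bigr),
\]
with $\zeta_t(z)=0$ for $z\le0$. This function is constant along the flow. The quantity in \eqref{eq:error} is $O(\delta^{1/2}\log^2\delta)$, so \eqref{eq:quasi} holds as $\delta\to0$.

By scaling, $\norm{w(0)}_\lambda=O(\delta^{-\lambda/2})$. Also by scaling, the part of $w(T)$ with frequencies $\abs\xi\ge\delta_T^{-1}$ is bounded below in $\cH_0$ by a positive constant. By \eqref{eq:quasi} the same is true of $U(T,0)w(0)$ for small $\delta$. Hence $\norm{U(T,0)w(0)}_{\lambda'}$ is at least a constant times $\delta_T^{-\lambda'/2}$. Boundedness forces $\lambda'\e^T\le\lambda$.

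Near $z=1$ the backward flow contracts in the same way, which gives the claim for $U(0,T)$. Finally, if $U(T,0)$ were bounded in the norm of $\cH_{-\lambda}$ with $\lambda>0$, then $U(0,T)$ would be bounded on $\cH_\lambda$ by duality.
\end{proof}

Thus the exponential law in Thm.~\ref{thm:evolution}\ref{ev:loss} is optimal up to the constant in the exponent.

For coefficients that depend only on time, the second condition in the next theorem excludes any loss \cite{Tarama}, while the first alone does not \cite{CC}. With dependence on $x$, even the two together are insufficient.

\begin{theorem}\label{thm:blowup}
Let $\omega:\mathopen]0,\infty\mathclose[\to[1,\infty\mathclose[$ tend to $\infty$ at $0$. There is a speed $\nu$, smooth with bounded derivatives on $\{t\le T\}$ for each $T<1$, such that
\[
\abs{\nu(p)-\nu(p')}\le\abs{p-p'}\,\omega(\abs{p-p'}),\qquad\int_\RR\norm{\Delta_\tau^2\nu(t)}_{L^\infty}\,\dif t\le C\tau
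\]
for all $p\ne p'$ in $\RR^2$ and $\tau>0$, but $\limsup_{t\nearrow1}\norm{U(t,0)u}_0=\infty$ for some $u\in\cH_0$.
\end{theorem}

\begin{proof}
Take an odd real $q\in C_{\mathrm c}^\infty(\RR)$ with $q'(0)=-1$. Let $\psi$ be its time-one flow and $\Theta\defn2\psi$. Then $\Theta$ is odd and increasing, $\Theta'(0)=2/\e<1$, and $\Theta(z)=2z$ for large $z$. So $\Theta$ has a smallest positive fixed point $z_0$, and its iterates $\Theta^N$ tend to $0$ on $\mathopen]-z_0,z_0\mathclose[$. Choose $\zeta\in C_{\mathrm c}^\infty(\mathopen]-z_0,z_0\mathclose[)$ with $\zeta(0)=1$. Then $\zeta\circ\Theta^N$ converges in $L^2$ to the indicator function of this interval, which is not in $H^{1/2}$. Hence, in terms of the dilation invariant homogeneous norm,
\[
\Gamma_N\defn\norm{\zeta\circ\Theta^N}_{\dot H^{1/2}}\big/\norm\zeta_{\dot H^{1/2}}\to\infty.
\]

For $N\ge1$ let $I_N\defn[1-2^{1-N},1-2^{-N}]$. Choose smooth functions $\chi_0,\dots,\chi_{N-1}\ge0$ of integral one, with successive disjoint supports inside $I_N$. For a parameter $\delta>0$ put $\delta_j\defn2^{-j}\delta$ and
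\[
f_N(t,z)\defn\sum_{j=0}^{N-1}\chi_j(t)\,\delta_j\,q(z/\delta_j).
\]
The flow of the $j$th term maps $z$ to $\delta_{j+1}\Theta(z/\delta_j)$. So the flow across $I_N$ is $z\mapsto\delta_N\Theta^N(z/\delta)$. Let $\varphi$ be constant along the flow, with final value $\zeta(z/\delta_N)$ and hence initial value $\zeta(\Theta^N(z/\delta))$.

Fix $N$ and let $\delta\to0$. The speeds $1+f_N(t,x-t)$ are uniformly Lipschitz, so the evolutions are uniformly bounded on $I_N$. Both $\varphi$ and $f_N/\delta$ are fixed functions of $(t,z/\delta)$, so the quantity in \eqref{eq:error} is $O(\delta^{1/2})$. By \eqref{eq:quasi}, the backward evolution across $I_N$ has norm at least $\Gamma_N/2$ for small $\delta$.

We choose $\delta=\delta(N)$ inductively as a power of $2$ so small that, in addition:
\begin{itemize}
\item the numbers $\delta_j$ belonging to different $N$ are distinct, and $\abs{f_N}\le2^{-N}$;
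\item $f_N(t,x-t)$ has the modulus of continuity $2^{-N}\tau\omega(\tau)$, which is possible because it has the modulus $C_N\min(\tau,\delta)$;
\item $\delta\norm{\chi_j'}_{L^1}+\delta^2\norm{\chi_j''}_{L^1}\le1$ for all $j$.
\end{itemize}
Let $f\defn\sum_Nf_N$. The first bound on $\nu$ is then clear. Each term $p(t,x)=\chi_j(t)\delta_jq((x-t)/\delta_j)$ satisfies
\[
\int\norm{p}_{L^\infty}\dif t\le C\delta_j,\qquad\int\norm{\partial_t^2p}_{L^\infty}\dif t\le C\delta_j^{-1},
\]
with $C$ depending only on $q$. Thus $\int\norm{\Delta_\tau^2p}_{L^\infty}\dif t\le4C\min(\delta_j,\tau^2/\delta_j)$. Summing over distinct powers of $2$ gives the second bound.

Finally, $\norm{U(s,t)}_0\le\norm{U(s,0)}_0\norm{U(t,0)}_0$ and $\Gamma_N\to\infty$. Hence $\norm{U(t,0)}_0$ is unbounded as $t\nearrow1$, and the uniform boundedness principle provides $u$.
\end{proof}

\appendix

\section{Zygmund functions and the Young integral}\label{appx:zygmund}

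\begin{lemma}\label{lem:zyg}
Let $f$ be Zygmund on $J$ with control $\mu$, and let $I=[a,b]\subset J$.
\begin{enumerate}
\item\label{z:chord} $\dev(f;I)\le\mu(I)$.
\item\label{z:approx} There are piecewise affine interpolants $f^{(n)}$, $n\ge0$, of $f$ on $I$ such that
\[
\sup_I\norm{f-f^{(n)}}\le2^{-n}\mu(I),\qquad\Var_1(f^{(n)};I)\le\norm{f(b)-f(a)}+2n\mu(I).
\]
\item\label{z:var} For $p>1$ we have $\Var_p(f;I)\le\norm{f(b)-f(a)}+c_p\mu(I)$, where $c_p$ depends only on $p$.
\item\label{z:limit} If $f$ is bounded and $[t,\infty\mathclose[\subset J$, then $f$ has a limit at $+\infty$ and $\norm{f(t)-f(+\infty)}\le\mu([t,\infty\mathclose[)$. The same holds at $-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{z:chord} Subtracting the chord, we may assume that $f(a)=f(b)=0$. Let $\norm f$ attain its maximum $d$ on $I$ at $t$, and let $\tau$ be the distance from $t$ to the nearest endpoint. We have $2f(t)=f(t+\tau)+f(t-\tau)-\Delta_\tau^2f(t)$, and one of the first two terms vanishes. So $2d\le d+\mu(I)$.

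\ref{z:approx} If $\mu(I)=0$, then $f$ is affine. Otherwise choose nested partitions of $I$ into $2^n$ intervals of equal mass, and let $f^{(n)}$ be the corresponding interpolants. The first bound follows from \ref{z:chord}. On each interval of the $n$th partition, $d_n\defn f^{(n+1)}-f^{(n)}$ is a tent function whose peak is a value of $f-f^{(n)}$. Hence $\sup\norm{d_n}\le2^{-n}\mu(I)$ and $\Var_1(d_n;I)\le2\mu(I)$. This gives the second bound.

\ref{z:var} We have $\Var_p(d_n;I)\le(2\sup\norm{d_n})^{1-1/p}\Var_1(d_n;I)^{1/p}\le2^{1-n(1-1/p)}\mu(I)$. Sum over $n$.

\ref{z:limit} Apply \ref{z:chord} on $[t,b]$ and let $b\to\infty$. As $f$ is bounded, the chord converges pointwise to the constant $f(t)$. Thus $\norm{f(t')-f(t)}\le\mu([t,\infty\mathclose[)$ for all $t'\ge t$.
\end{proof}

\begin{lemma}\label{lem:composition}
Let $f$ be bounded and Zygmund on $J$. Let $\Phi$ be a $C^2$ map whose first two derivatives are bounded on a convex set containing the range of $f$. Then $\Phi\circ f$ is Zygmund on $J$.
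\end{lemma}

\begin{proof}
By Lem.~\ref{lem:zyg}, $f$ has finite $2$-variation on $J$ and limits at the ends of $J$. Therefore $V(t)\defn\Var_2(f;J\cap\mathopen]-\infty,t])^2$ is bounded, non-decreasing and continuous \cite[Chap.~1]{LCL}. By Taylor's formula and superadditivity,
\[
\norm{\Delta_\tau^2(\Phi\circ f)(t)}\le C\bigl(\norm{\Delta_\tau^2f(t)}+V(t+\tau)-V(t-\tau)\bigr).
\]
So $C(\mu+\dif V)$ is a control.
\end{proof}

We use the following case of Young's theorem \cite{Young}; see \cite[Chap.~1]{LCL} for Banach spaces.

\begin{theorem}\label{thm:young}
Let $I$ be a compact interval and $\mathcal Y,\mathcal Y'$ Banach spaces. Let $X:I\to\mathcal Y$ be $\frac12$-Hölder with constant $\Lambda$. Let $T(t):\mathcal Y\to\mathcal Y'$ be bounded operators, norm continuous in $t$ and of finite $\frac43$-variation. Then the Riemann--Stieltjes integral $\int T\,\dif X$ exists, and for $s\le r\le t$ in $I$
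\[
\norm[\Big]{\int_s^tT\,\dif X-T(r)\bigl(X(t)-X(s)\bigr)}\le c\,\Lambda\Var_{4/3}(T;[s,t])\,\abs{t-s}^{\frac12}.
\]
\end{theorem}

By Hölder's inequality, a Riemann sum of mesh $\epsilon$ therefore differs from the integral by at most
\begin{equation}\label{eq:riemann}
c\,\Lambda\Var_{4/3}(T;I)\,(\epsilon\abs I)^{\frac14}.
\end{equation}

\section{Concrete assumptions}\label{appx:concrete}

We return to the geometric setting of Sect.~\ref{sub:KG}. Let $\cK^0=L^2(\Sigma,g_0)$, and let $\cK^1$ be a closed subspace of $H^1(\Sigma,g_0)$ that contains $C_{\mathrm c}^\infty(\Sigma)$. Its choice fixes the boundary conditions. Let $L_0$ be the operator of the form $\norm{\dif\varphi}^2+\norm\varphi^2$ on $\cK^1$. Tensors are measured with $g_0$, on which we impose no completeness or curvature condition.

\begin{proposition}
Suppose that $\alpha$, $\beta$, $g_\Sigma$, $A$ and $Y$ are bounded Zygmund functions on $J$ with values in $L^\infty(\Sigma)$. Suppose also that, for some $\epsilon\in\mathopen]0,1\mathclose[$,
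\[
\alpha\ge\epsilon,\qquad g_\Sigma\ge\epsilon g_0,\qquad Y\ge\epsilon,\qquad g_\Sigma(\beta,\beta)+Y^{-1}A_0^2\le(1-\epsilon)\alpha^2.
\]
Then conditions \ref{asm:pos} and \ref{asm:zyg} hold on $J$.
\end{proposition}

\begin{proof}
By \eqref{eq:RWL} and the pointwise Cauchy--Schwarz inequality, $\norm{R^{-1/2}W\varphi}^2\le(1-\epsilon)(\varphi|L\varphi)$. Hence $H$ lies between the forms $(1\pm\sqrt{1-\epsilon})(L\oplus R)$. Since $A$ is bounded and $Y\ge\epsilon$, the form $L\oplus R$ is uniformly equivalent to $L_0\oplus1$. This gives \ref{asm:pos}.

The Hamiltonian is the integral of a quadratic expression in $(u_1,\dif u_1,u_2)$, and $h$ is a bounded linear function of the coefficients of this expression in $L^\infty(\Sigma)$. In a $g_0$-orthonormal frame, these coefficients are fixed smooth functions of $(\alpha,\beta,g_\Sigma,A,Y)$ on the convex set $\{\alpha>0,\ g_\Sigma>0\}$. The arguments stay in a compact convex subset. Lem.~\ref{lem:composition} gives \ref{asm:zyg}.
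\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG} N.~Antonić, M.~Grbac, \emph{Semilinear wave equations with time-dependent coefficients}, arXiv:2602.04727.

\bibitem{AA} P.~Auscher, A.~Axelsson, \emph{Weighted maximal regularity estimates and solvability of non-smooth elliptic systems~I}, Invent. Math. 184 (2011), 47--115.

\bibitem{BC} H.~Bahouri, J.-Y.~Chemin, \emph{Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides}, Arch. Rational Mech. Anal. 127 (1994), 159--181.

\bibitem{BA} A.~Beurling, L.~Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem{CC} M.~Cicognani, F.~Colombini, \emph{Modulus of continuity of the coefficients and loss of derivatives in the strictly hyperbolic Cauchy problem}, J. Differential Equations 221 (2006), 143--157.

\bibitem{CDGS} F.~Colombini, E.~De Giorgi, S.~Spagnolo, \emph{Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps}, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979), 511--559.

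\bibitem{CDF} F.~Colombini, D.~Del Santo, F.~Fanelli, \emph{No loss of derivatives for hyperbolic operators with Zygmund-continuous coefficients in time}, arXiv:2001.09202.

\bibitem{CDFM} F.~Colombini, D.~Del Santo, F.~Fanelli, G.~Métivier, \emph{A well-posedness result for hyperbolic operators with Zygmund coefficients}, J. Math. Pures Appl. 100 (2013), 455--475; arXiv:1305.1292.

\bibitem{CL} F.~Colombini, N.~Lerner, \emph{Hyperbolic operators with non-Lipschitz coefficients}, Duke Math. J. 77 (1995), 657--698.

\bibitem{DT} L.~De Simon, G.~Torelli, \emph{Linear second order differential equations with discontinuous coefficients in Hilbert spaces}, Ann. Scuola Norm. Sup. Pisa (4) 1 (1974), 131--154.

\bibitem{DS} J.~Dereziński, D.~Siemssen, \emph{An evolution equation approach to the Klein--Gordon operator on curved spacetime}, Pure Appl. Anal. 1 (2019), 215--261.

\bibitem{DS2} J.~Dereziński, D.~Siemssen, \emph{An evolution equation approach to linear quantum field theory}, arXiv:1912.10692.

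\bibitem{Dynkin} E.~M.~Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. 60 (1993), 45--70.

\bibitem{GW} C.~Gérard, M.~Wrochna, \emph{Analytic Hadamard states, Calderón projectors and Wick rotation near analytic Cauchy surfaces}, Comm. Math. Phys. 366 (2019), 29--65; arXiv:1706.08942.

\bibitem{GG} M.~Ghisi, M.~Gobbino, \emph{Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers}, arXiv:2608.24286.

\bibitem{HSSV} G.~Hörmann, Y.~Sanchez Sanchez, C.~Spreitzer, J.~Vickers, \emph{Green operators in low regularity spacetimes and quantum field theory}, arXiv:1910.13789.

\bibitem{HS} A.~E.~Hurd, D.~H.~Sattinger, \emph{Questions of existence and uniqueness for hyperbolic equations with discontinuous coefficients}, Trans. Amer. Math. Soc. 132 (1968), 159--174.

\bibitem{Kato} T.~Kato, \emph{Linear evolution equations of ``hyperbolic'' type}, J. Fac. Sci. Univ. Tokyo Sect.~I 17 (1970), 241--258.

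\bibitem{LCL} T.~Lyons, M.~Caruana, T.~Lévy, \emph{Differential Equations Driven by Rough Paths}, Lecture Notes in Math. 1908, Springer, 2007.

\bibitem{NS} S.~Nag, D.~Sullivan, \emph{Teichmüller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J. Math. 32 (1995), 1--34.

\bibitem{Reimann} H.~M.~Reimann, \emph{Ordinary differential equations and quasiconformal mappings}, Invent. Math. 33 (1976), 247--270.

\bibitem{Tarama} S.~Tarama, \emph{Energy estimate for wave equations with coefficients in some Besov type class}, Electron. J. Differential Equations 2007, No.~85.

\bibitem{Young} L.~C.~Young, \emph{An inequality of the Hölder type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
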